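\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\divg}{div}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{introremark}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mochizuki Correspondence on Balanced Manifolds]{A Short Proof of the Mochizuki Correspondence on Balanced Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C07, 14D20, 58E20}
\keywords{$\lambda$-Flat Bundles, Harmonic Metrics, Balanced Manifolds, Mochizuki Correspondence, Moduli Spaces}

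\begin{abstract}
Hu and Huang proved that a stable $\lambda$-flat bundle ($\lambda\neq0$) over a compact balanced manifold carries a harmonic metric, unique up to a constant factor. We give a short proof of this theorem. Three elementary inequalities bound the metric and its first derivatives at the same time, so that no blow-up argument and no destabilizing subsheaf is needed. Over a projective manifold, the same estimates also show that the moduli space of $\lambda$-flat bundles is homeomorphic to the Dolbeault moduli space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flat $\lambda$-connection is a Higgs field when $\lambda=0$ and an ordinary flat connection when $\lambda=1$. The notion goes back to Deligne and was developed by Simpson \cite{CS7}. Over a compact K\"ahler manifold, the existence of harmonic metrics is due to Hitchin \cite{Hit} and Simpson \cite{CS1} for $\lambda=0$, to Donaldson \cite{Don} and Corlette \cite{Cor} for $\lambda=1$, and to Mochizuki \cite{TM2} for general $\lambda\neq0$. Hu and Huang \cite{HH} extended Mochizuki's result to \emph{balanced} manifolds, that is, to $n$-dimensional Hermitian manifolds $(X,\omega)$ with $d(\omega^{n-1})=0$.

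When $|\lambda|=1$, the equation to be solved is the harmonic map equation, and an energy bound comes from its variational structure. When $|\lambda|\neq1$, it is a different equation, and the known proofs follow the pattern used for holomorphic bundles. In \cite{HH}, a perturbed equation is solved first, by means of $L^p_2$-estimates along the path of solutions. If the solutions blow up, weak limits of their fractional powers give a projection. The regularity theorem of Uhlenbeck and Yau \cite{UY} turns this projection into a subsheaf, and a Chern--Weil computation contradicts stability. The purpose of this paper is to replace all of these steps by one direct estimate.

In Section \ref{sec2}, we write the equation in flat frames and derive the identities we need from a single variation formula.

In Section \ref{sec3}, we prove the main theorem, which is \cite[Theorem 2]{HH}.

\begin{introtheorem}[Theorem \ref{main}]\label{A}
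Let $\lambda\neq0$. Every stable $\lambda$-flat bundle over a compact connected balanced manifold admits a harmonic metric, and any two such metrics differ by a positive constant factor.
\end{introtheorem}

Let $h=h_0e^u$ solve the perturbed equation. Let $H$ be the matrix of $h$ in a flat frame, and put $\alpha=H^{-1}dH$. With constants independent of the perturbation parameter, we show that
\[
\sup|\alpha|_h^2\leq C\Big(1+\int_X|\alpha|_h^2\Big),\qquad
\int_X|\alpha|_h^2\leq C(1+\sup|u|),\qquad
\sup|u|\leq C(1+\sup|\alpha|_h).
\]
The first inequality is a Bochner estimate, the second comes from the convexity of the energy, and the third comes from parallel transport. Together they give $\sup|\alpha|_h^2\leq C(1+\sup|\alpha|_h)$, which is the required a priori bound. The proof quotes only linear elliptic theory and the implicit function theorem. In particular, it assumes none of the existence theorems mentioned above.

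\begin{introremark}
The perturbed equation and its starting point are those of \cite{UY,LT}, also used in \cite{HH}. The Bochner estimate and the convexity of the energy are classical for harmonic maps \cite{ES}, and the idea that irreducibility and a gradient bound control the metric is Donaldson's \cite{Don}. Formula \eqref{mono} below is the usual convexity of Donaldson's functional \cite{CS1,TM2}. The closest later work known to us is that of Wu and Zhang \cite{WZ}, on the harmonic map equation for arbitrary connections. They use the same continuity path and a Bochner formula. They also avoid the Uhlenbeck--Yau regularity theorem (see also \cite{PSZ}), but their $C^0$-bound still comes from a blow-up and a weak limit.

What is added here is the observation that for every $\lambda\neq0$ the equation bounds the ordinary energy \emph{linearly} in $\sup|u|$, although its solutions need not be critical points of that energy. This is what allows the three inequalities to close up.
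\end{introremark}

In Section \ref{sec4}, which is not needed for Theorem \ref{A}, we apply the first two inequalities to moduli spaces. Starting from Simpson's theorem for $\lambda=1$, we recover \cite[Theorem 1]{HH}.

\begin{introtheorem}[Theorem \ref{homeo}]
For a complex projective manifold $X$ and $\lambda\in\mathbb C$, the Simpson--Mochizuki correspondence $\mathbb M^\lambda_{\mathrm{Hod}}(X,r)\to\mathbb M_{\mathrm{Dol}}(X,r)$ is a homeomorphism.
\end{introtheorem}

\section{Preliminaries}\label{sec2}

Throughout, $(X,\omega)$ is a compact connected balanced manifold of dimension $n$, and $\lambda\neq0$. Integrals over $X$ are taken with respect to $\omega^n$.

\subsection{Flat $\lambda$-Connections, Harmonic Metrics}

\begin{definition}[\cite{TM2,HH}]
A \emph{$\lambda$-flat bundle} is a smooth complex vector bundle $E$ with an operator $\mathbb D^\lambda=d'+d''$, decomposed by type, such that
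\[
\mathbb D^\lambda(fs)=f\,\mathbb D^\lambda s+(\lambda\partial f+\bar\partial f)\otimes s,\qquad(\mathbb D^\lambda)^2=0 .
\]
It is \emph{stable} if every $\mathbb D^\lambda$-invariant coherent subsheaf $V$ of $(E,d'')$ with $0<\rank V<\rank E$ has smaller slope than $E$. A Hermitian metric $h$ determines operators $\delta_h'$ and $\delta_h''$ by
\[
\bar\partial h(s,s')=h(d''s,s')+h(s,\delta_h's'),\qquad
\lambda\partial h(s,s')=h(d's,s')+h(s,\delta_h''s').
\]
Put $G(h)=[\mathbb D^\lambda,\delta_h'-\delta_h'']$ and $K(h)=\sqrt{-1}\Lambda_\omega G(h)$. The metric is \emph{harmonic} if $K(h)=0$, and \emph{pluri-harmonic} if $G(h)=0$.
\end{definition}

The connection $\nabla=\lambda^{-1}d'+d''$ is flat, and we always compute in local $\nabla$-flat frames. Write $h(s,s')=s'^\dagger Hs$. Transition matrices are locally constant, so
\[
\alpha=\alpha_h=H^{-1}dH
\]
is a global $\End(E)$-valued $1$-form. Its values on real tangent vectors are $h$-self-adjoint. We have $\mathbb D^\lambda=\lambda\partial+\bar\partial$, $\delta_h'=\partial+\alpha^{1,0}$ and $\delta_h''=\bar\lambda(\bar\partial+\alpha^{0,1})$. Hence
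\begin{equation}\label{Kforms}
K(h)=\sqrt{-1}\Lambda_\omega\big(\bar\partial\alpha^{1,0}-|\lambda|^2\partial\alpha^{0,1}\big).
\end{equation}

Let $\omega=\sqrt{-1}g_{j\bar k}\,dz^j\wedge d\bar z^k$. Greek indices refer to the real coordinates $\operatorname{Re}z^j,\operatorname{Im}z^j$, and repeated indices are summed. Define $q^{\mu\nu}$ by
\[
q^{\mu\nu}\beta_\mu\gamma_\nu=g^{j\bar k}\big(\beta_{\bar k}\gamma_j+|\lambda|^2\beta_j\gamma_{\bar k}\big)
\]
for complex $1$-forms $\beta,\gamma$. Taking $\gamma=\bar\beta$ shows that $(q^{\mu\nu})$ is a Hermitian matrix, and that it is \emph{positive definite because $\lambda\neq0$}. The operator
\[
L=q^{\mu\nu}\partial_\mu\partial_\nu=(1+|\lambda|^2)\sqrt{-1}\Lambda_\omega\partial\bar\partial
\]
is real and elliptic, and \eqref{Kforms} reads
\begin{equation}\label{K}
K(h)=-q^{\mu\nu}\partial_\mu\alpha_\nu,\qquad\text{that is,}\qquad
HK(h)=-LH+q^{\mu\nu}(\partial_\mu H)H^{-1}(\partial_\nu H).
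\end{equation}
The last expression is Hermitian, so $K(h)$ is $h$-self-adjoint.

Since $\omega^{n-1}$ is closed, $\int_X\Lambda_\omega d\beta=0$ for every $1$-form $\beta$. Therefore, for all smooth functions $f$ and all metrics $h$,
\begin{equation}\label{stokes}
\int_XLf=0,\qquad\int_X\Tr K(h)=0 .
\end{equation}
The Chern curvature of $h$ is $\bar\partial\alpha^{1,0}$, so for the same reason $E$ and all its flat subbundles have degree zero. Thus a stable $\lambda$-flat bundle is \emph{simple}: it has no flat subbundles other than $0$ and $E$. This is all we shall use of stability.

\subsection{Variation of the Metric}

For an endomorphism $A$, let $A^*=H^{-1}A^\dagger H$ be its $h$-adjoint, and let $|A|_h^2=\Tr(AA^*)$. For an $\End(E)$-valued $1$-form, we sum these squared norms over an orthonormal basis of the real tangent space. For a local section $v$ of $\End(E)$, put
\[
P_hv=-q^{\mu\nu}\partial_\mu\big((\partial_\nu v)^*\big),\qquad
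Q_h(v)=q^{\mu\nu}\Tr\big(\partial_\mu v\,(\partial_\nu v)^*\big).
\]
By the positivity of $q$, we have $Q_h(v)\geq c|\nabla v|_h^2$, where $c>0$ depends only on $\lambda$.

\begin{lemma}\label{var}\
\begin{enumerate}
\item For a smooth family of local metrics with $v=H^{-1}\dot H$, we have $\dot\alpha_\nu=(\partial_\nu v)^*$ and $\dot K=P_hv$.
\item If $v$ is $h$-self-adjoint, then $\Tr(vP_hv)=Q_h(v)-\frac12L\Tr(v^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $v^\dagger=\dot HH^{-1}$, both $\dot\alpha_\nu$ and $(\partial_\nu v)^*$ are equal to $H^{-1}\partial_\nu\dot H-H^{-1}\dot HH^{-1}\partial_\nu H$. Now use \eqref{K}.

(2) The function $\frac12\partial_\nu\Tr(v^2)=\Tr(v\,\partial_\nu v)$ is real, so it equals its conjugate $\Tr(v(\partial_\nu v)^*)$. Apply $q^{\mu\nu}\partial_\mu$.
\end{proof}

Given two metrics, we write $h=h_0e^u$ to mean that $H=H_0e^u$ with $u$ self-adjoint for $h_0$. Then $u$ is self-adjoint for all the metrics $h_t=h_0e^{tu}$, and we put $|u|^2=\Tr(u^2)$. Along this family $v=u$, so Lemma \ref{var} and \eqref{stokes} give
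\begin{equation}\label{mono}
\int_X\Tr\big((K(h)-K(h_0))u\big)=\int_0^1\!\!\int_XQ_{h_t}(u)\,dt\geq c\int_0^1\!\!\int_X|\nabla u|^2_{h_t}\,dt .
\end{equation}

\begin{lemma}\label{convex}
For a real tangent vector $\xi$, the function $f(t)=|\alpha_{h_t}(\xi)|^2_{h_t}$ satisfies
\[
f'(t)=2\Tr\big(\alpha_{h_t}(\xi)\nabla_\xi u\big),\qquad f''(t)=2|\nabla_\xi u|^2_{h_t}\geq0 .
\]
In particular, $2\Tr(\alpha_h(\xi)\nabla_\xi u)\geq-|\alpha_{h_0}(\xi)|_{h_0}^2$.
\end{lemma}

\begin{proof}
We have $f=\Tr(\alpha_{h_t}(\xi)^2)$. By Lemma \ref{var} (1), $f'=2\Tr(\alpha_{h_t}(\xi)(\nabla_\xi u)^*)$, where the adjoint is taken for $h_t$. This number is real, and conjugating it gives the first formula. Differentiating the first formula gives the second. Finally, $f'(1)\geq f(1)-f(0)\geq-f(0)$.
\end{proof}

\section{Mochizuki Correspondence on Balanced Manifolds}\label{sec3}

Let $(E,\mathbb D^\lambda)$ be a $\lambda$-flat bundle of rank $r$ with a background metric $h_0$. We study the equation
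\begin{equation}\label{eq}
K(h)+\varepsilon u=0,\qquad h=h_0e^u,\quad0\leq\varepsilon\leq1 .
\end{equation}
Put
\[
M=\sup_X|u|,\qquad N=\sup_X|\alpha_h|_h,\qquad\mathcal E(h)=\int_X|\alpha_h|_h^2 .
\]
The letter $C$ denotes positive constants that are independent of $h$ and $\varepsilon$.

\subsection{A Priori Estimate}

\begin{lemma}\label{bochner}
Every solution of \eqref{eq} satisfies $N^2\leq C(1+\mathcal E(h))$.
\end{lemma}

\begin{proof}
Work on a ball $B$ that is relatively compact in a holomorphic chart, and put
\[
w=\sum_\sigma\Tr(\alpha_\sigma^2),\qquad S=\sum_{\mu,\nu}|\partial_\mu\alpha_\nu|_h^2 .
\]
The function $w$ is comparable to $|\alpha|_h^2$, with constants depending only on the chart and on $\omega$. Lemma \ref{var} (1), applied to the translates of $H$ in the direction $x^\sigma$, gives $\partial_\sigma\alpha_\nu=(\partial_\nu\alpha_\sigma)^*$. Differentiating $q^{\mu\nu}\partial_\mu\alpha_\nu=\varepsilon u$ therefore gives
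\[
P_h\alpha_\sigma=-\varepsilon\,\partial_\sigma u+(\partial_\sigma q^{\mu\nu})\,\partial_\mu\alpha_\nu .
\]
Apply Lemma \ref{var} (2) with $v=\alpha_\sigma$, and use the last assertion of Lemma \ref{convex}:
\begin{align*}
\tfrac12Lw&=\sum_\sigma\Big(Q_h(\alpha_\sigma)+\varepsilon\Tr(\alpha_\sigma\partial_\sigma u)-(\partial_\sigma q^{\mu\nu})\Tr(\alpha_\sigma\partial_\mu\alpha_\nu)\Big)\\
&\geq C^{-1}S-C-C\sqrt{wS}.
\end{align*}
Completing the square, we get $L(1+w)\geq-C(1+w)$.

The mean value inequality \cite[Theorem 9.20]{GT} states that a smooth function $f\geq0$ with $Lf\geq-Cf$ on $B$ satisfies $\sup_{B'}f\leq C'\int_Bf$. Here $B'$ is the concentric ball of half the radius, and $C'$ is independent of $f$. Take $f=1+w$ and cover $X$ by finitely many balls $B'$.
\end{proof}

\begin{lemma}\label{energy}
Every solution of \eqref{eq} satisfies $\mathcal E(h)\leq C(1+M)$.
\end{lemma}

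\begin{proof}
Let $F(t)=\mathcal E(h_t)$. By Lemma \ref{convex}, $F''(t)=2\int_X|\nabla u|_{h_t}^2$. So \eqref{mono} and \eqref{eq} give
\[
\frac c2\big(F'(1)-F'(0)\big)\leq-\varepsilon\int_X|u|^2-\int_X\Tr(K(h_0)u)\leq CM .
\]
By Lemma \ref{convex} and an integration by parts,
\[
F'(0)=-2\int_X\Tr(u\divg\alpha_{h_0})\leq CM,
\]
where the divergence is formed with $\nabla$ and the Levi-Civita connection. Since $F$ is convex, $\mathcal E(h)=F(1)\leq F(0)+F'(1)\leq C(1+M)$.
\end{proof}

\begin{lemma}\label{transport}
If $E$ is simple, then every metric $h=h_0e^u$ with $\int_X\Tr u=0$ satisfies $M\leq C(1+N)$.
\end{lemma}

\begin{proof}
Let $T_\gamma$ denote parallel transport by $\nabla$ along a path $\gamma$. A flat section $s$ satisfies $d|s|_h^2=h(\alpha s,s)$. Hence
\begin{equation}\label{growth}
|T_\gamma s|_h^2\leq e^{\ell N}|s|_h^2\qquad\text{if $\gamma$ has length at most }\ell .
\end{equation}

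Let $s\in E_x$ and $s'\in E_y$ be unit vectors for $h_0$. The parallel translates of $s$ span a nonzero flat subbundle, which must be $E$. So $h_0(T_\gamma s,s')\neq0$ for some path $\gamma$ from $x$ to $y$. This persists for all pairs near $(s,s')$, if we extend $\gamma$ by short segments at both ends. The unit sphere bundle of $h_0$ is compact. Thus there are $a,\ell>0$, independent of $h$, such that for every pair $(s,s')$ some path of length at most $\ell$ satisfies $|h_0(T_\gamma s,s')|\geq a$.

Let $m_-$ and $m_+$ be the smallest and the largest eigenvalue that $u$ takes on $X$, and let $s$ and $s'$ be corresponding $h_0$-unit eigenvectors. Then
\[
a^2e^{m_+}\leq e^{m_+}|h_0(T_\gamma s,s')|^2\leq|T_\gamma s|_h^2\leq e^{\ell N}e^{m_-} .
\]
Since $\int_X\Tr u=0$, we have $m_-\leq0\leq m_+$. Therefore $M\leq\sqrt r\,(m_+-m_-)\leq\sqrt r\,(\ell N-2\log a)$.
\end{proof}

\begin{proposition}\label{apriori}
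If $E$ is simple, then the solutions $u$ of \eqref{eq} with $0<\varepsilon\leq1$ are bounded in every $C^k$-norm, uniformly in $\varepsilon$.
\end{proposition}

\begin{proof}
By \eqref{eq} and \eqref{stokes}, $\int_X\Tr u=0$. The three lemmas give
\[
N^2\leq C(1+\mathcal E(h))\leq C(1+M)\leq C(1+N).
\]
So $N$ is bounded, and hence so is $M$. Thus $H$, $H^{-1}$ and $dH=H\alpha$ are locally bounded in any fixed flat frame. By \eqref{K}, the equation is
\begin{equation}\label{local}
LH=q^{\mu\nu}(\partial_\mu H)H^{-1}(\partial_\nu H)+\varepsilon H\log(H_0^{-1}H),
\end{equation}
and its right-hand side is bounded. The interior $L^p$-estimates for the scalar operator $L$ bound $H$ in $C^{1,1/2}$, and the Schauder estimates then bound all higher derivatives \cite[Chapters 9 and 6]{GT}.
\end{proof}

\subsection{Existence and Uniqueness}

\begin{lemma}\label{open}
The set of $\varepsilon\in(0,1]$ for which \eqref{eq} has a smooth solution is open in $(0,1]$.
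\end{lemma}

\begin{proof}
The map $H\mapsto H(K(h)+\varepsilon u)$ sends metrics of class $C^{2,1/2}$ to Hermitian forms of class $C^{0,1/2}$. At a smooth solution, its derivative is
\[
\dot H\longmapsto H(P_hv+\varepsilon\dot u),\qquad\text{where}\quad v=H^{-1}\dot H=\int_0^1e^{-tu}\dot u\,e^{tu}\,dt .
\]
By \eqref{K}, this operator has the scalar principal part $-L$, so it is Fredholm of index zero. Suppose that $\dot H$ lies in its kernel. Then Lemma \ref{var} (2) and \eqref{stokes} give
\[
0=\int_X\Tr\big(v(P_hv+\varepsilon\dot u)\big)=\int_XQ_h(v)+\varepsilon\int_X\int_0^1\big|e^{-tu/2}\dot u\,e^{tu/2}\big|^2_{h_0}\,dt .
\]
Hence $\dot u=0$ and $\dot H=0$, so the derivative is invertible. The implicit function theorem gives solutions for nearby $\varepsilon$. They are smooth by elliptic regularity for \eqref{local}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
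Let $\lambda\neq0$, and let $(E,\mathbb D^\lambda)$ be a stable $\lambda$-flat bundle over a compact connected balanced manifold. Then $E$ admits a harmonic metric, and any two harmonic metrics on $E$ differ by a positive constant factor.
\end{theorem}

\begin{proof}
We saw in Section \ref{sec2} that $E$ is simple. Take any metric $h_1$, and choose $h_0=h_1e^{K(h_1)}$. Then $h=h_1$ and $u=-K(h_1)$ solve \eqref{eq} for $\varepsilon=1$. Let $\varepsilon_0$ be the infimum of the set in Lemma \ref{open}. By Proposition \ref{apriori} and the Arzel\`a--Ascoli theorem, \eqref{eq} has a smooth solution for $\varepsilon=\varepsilon_0$. Lemma \ref{open} then forces $\varepsilon_0=0$, so this solution is harmonic.

If $h$ and $he^u$ are both harmonic, then \eqref{mono} gives $\nabla u=0$. The eigenvalues of $u$ are then constant, and its eigenspaces are flat subbundles. Since $E$ is simple, $u$ is a real constant multiple of the identity.
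\end{proof}

\begin{remark}
Apart from the passage from stable to simple, the balanced condition was used only through \eqref{stokes}. On a Gauduchon manifold, the first identity in \eqref{stokes} still holds, and the second holds exactly when $\deg E=0$. So the same proof applies to simple $\lambda$-flat bundles of degree zero over compact Gauduchon manifolds. For $\lambda=1$, compare \cite{PZZ}.
\end{remark}

\section{Application to Moduli Spaces}\label{sec4}

In this section, $X$ is projective and $\omega$ is K\"ahler. Fix a finite generating set $\Sigma$ of $\pi_1(X,x_0)$ that is closed under inversion. Let $\mathbb M^\lambda_{\mathrm{Hod}}(X,r)$ be the moduli space of semistable $\lambda$-flat bundles of rank $r$ with vanishing Chern classes, and let $\mathbb M_{\mathrm{Dol}}(X,r)$ be the corresponding space for $\lambda=0$. Put $\mathbb M_{\mathrm B}=\Hom(\pi_1(X,x_0),\mathrm{GL}(r,\mathbb C))/\!\!/\mathrm{GL}(r,\mathbb C)$. All spaces carry the classical topology. We use three known facts.

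\begin{enumerate}
\item[(a)] A $\lambda$-flat bundle has a pluri-harmonic metric $h$ if and only if it is semisimple. Such a metric defines a Higgs bundle with Higgs field $-\lambda(1+|\lambda|^2)^{-1}\alpha_h^{1,0}$, and this gives a bijection $\Xi_\lambda:\mathbb M^\lambda_{\mathrm{Hod}}(X,r)\to\mathbb M_{\mathrm{Dol}}(X,r)$. For $\kappa\neq0$, the map $\Xi_\kappa^{-1}\Xi_\lambda$ replaces $\nabla$ by the flat connection
\begin{equation}\label{kappa}
\nabla+\frac{(1-\lambda/\kappa)\,\alpha_h^{1,0}+\bar\lambda(\lambda-\kappa)\,\alpha_h^{0,1}}{1+|\lambda|^2}.
\end{equation}
This is the Simpson--Mochizuki correspondence \cite{TM2}, written in flat frames.
\item[(b)] For $\lambda\neq0$, the monodromy of $\nabla$ identifies $\mathbb M^\lambda_{\mathrm{Hod}}(X,r)$ homeomorphically with $\mathbb M_{\mathrm B}$. Moreover, $\Xi_1$ is a homeomorphism \cite[\S7]{CS6}.
\item[(c)] Every compact subset of $\mathbb M_{\mathrm B}$ is the image of a compact set of semisimple representations. Indeed, the Kempf--Ness set of minimal vectors maps properly onto the quotient \cite{Nee,Sch}.
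\end{enumerate}

\begin{proposition}\label{uniform}
Let $A\geq1$. Suppose that, for some inner product $k$ on $E_{x_0}$, the monodromy $\rho$ of $\nabla$ satisfies $\|\rho(\gamma)\|_k\leq A$ for all $\gamma\in\Sigma$. Then every harmonic metric $h$ on $E$ satisfies $N\leq C$, where $C$ depends only on $X,\omega,\Sigma,\lambda,r$ and $A$.
\end{proposition}

\begin{proof}
We construct a background metric adapted to $h$. Choose an $h$-orthonormal basis $s_1,\dots,s_r$ of $E_{x_0}$ that is also $k$-orthogonal, with $|s_i|_k=e^{t_i}$ and $t_1\leq\dots\leq t_r$. Let $\ell$ bound the lengths of loops representing $\Sigma$. By \eqref{growth} and the hypothesis, the matrix of $\rho(\gamma)$ in this basis satisfies
\[
|\rho(\gamma)_{ij}|\leq\min\big(e^{\ell N},Ae^{t_j-t_i}\big),\qquad\gamma\in\Sigma .
\]
Define $\tau_1=0$ and $\tau_{i+1}-\tau_i=\min(t_{i+1}-t_i,\ell N)$. For all $i,j$, either $\tau_i-\tau_j\leq t_i-t_j$ or $\tau_i-\tau_j\leq-\ell N$. So in the basis $e^{-\tau_i}s_i$, the entries $e^{\tau_i-\tau_j}\rho(\gamma)_{ij}$ have modulus at most $A$.

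Transport this basis along fixed paths to the balls of a fixed finite cover of $X$. The transition matrices of the resulting flat frames are fixed words in the $\rho(\gamma)$, so they and their inverses are uniformly bounded. Let $h_0$ be obtained by gluing, with a fixed partition of unity, the metrics for which these frames are orthonormal. In these frames, $H_0$ and $H_0^{-1}$ are uniformly bounded in $C^2$. The constants in Lemmas \ref{bochner} and \ref{energy} depend on $E$ and $h_0$ only through such bounds, and these lemmas do not assume simplicity. They therefore give $N^2\leq C(1+M)$ with a uniform constant.

On the other hand, $0\leq\tau_i\leq r\ell N$. So \eqref{growth} gives $e^{-CN}\leq H\leq e^{CN}$ in these frames, and hence $M\leq C(1+N)$. It follows that $N$ is uniformly bounded.
\end{proof}

\begin{theorem}\label{homeo}
The map $\Xi_\lambda:\mathbb M^\lambda_{\mathrm{Hod}}(X,r)\to\mathbb M_{\mathrm{Dol}}(X,r)$ is a homeomorphism for every $\lambda\in\mathbb C$.
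\end{theorem}

\begin{proof}
The map $\Xi_0$ is the identity. By (b), it suffices to show that $\Theta=\Xi_\kappa^{-1}\Xi_\lambda:\mathbb M_{\mathrm B}\to\mathbb M_{\mathrm B}$ is continuous for all $\lambda,\kappa\neq0$. Indeed, $\Xi_1^{-1}\Xi_\lambda$ and its inverse are both of this form.

Let $[\rho_i]\to[\rho]$ with $\rho_i$ semisimple, and let $h_i$ be pluri-harmonic metrics on the corresponding $\lambda$-flat bundles. By (c) and Proposition \ref{uniform}, the functions $|\alpha_{h_i}|_{h_i}$ are uniformly bounded. On the universal cover, choose flat frames with $H_i=\mathrm{Id}$ at the base point, and write $\rho_i$ in these frames. By \eqref{growth}, the matrices $\rho_i(\gamma)$, $\gamma\in\Sigma$, are bounded, and $H_i$, $H_i^{-1}$, $dH_i$ are bounded on compact sets.

By the elliptic estimates for \eqref{local} with $\varepsilon=0$, a subsequence of $(\rho_i,H_i)$ converges, smoothly on compact sets, to a representation $\rho'$ with a pluri-harmonic metric. Then $[\rho']=[\rho]$, and $\rho'$ is semisimple by (a). The connections \eqref{kappa} converge, and hence so do their monodromies. Thus $\Theta[\rho_i]\to\Theta[\rho]$ along this subsequence. The same argument applies to every subsequence of the original sequence, so $\Theta$ is continuous.
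\end{proof}

\end{document}
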